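\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\jp}[1]{\langle #1\rangle}

\subjclass[2020]{42B15, 42B20, 42B25}
\keywords{Sparse domination, Fourier multipliers, Endpoint estimates}

\begin{document}
\title[Sharp conditions for endpoint sparse domination]
{Sharp Besov conditions for endpoint sparse domination of multiplier transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

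\begin{abstract}
We show that the scale invariant Besov condition of order $d(1/p-1/q)$ built on $M^{p\to q}$ implies a $(p,q')$ sparse bound if and only if $p\le 2\le q$. For the other exponents we find the exact logarithmic correction. This strengthens the multiplier theorems of Beltran, Roos and Seeger. We also prove the endpoint bound for multiscale radial bump multipliers which was left open in their work.
\end{abstract}
\maketitle

\section{Introduction}
Beltran, Roos and Seeger \cite{BRS} proved endpoint sparse bounds for Fourier multipliers under dilation invariant Besov conditions. The condition naturally attached to a $(p,q')$ bound involves only $L^p\to L^q$ norms, but they could work with it alone only when $p$ or $q$ equals $2$. Here we decide for all $1<p<q<\infty$ whether this condition is sufficient, and we determine by how much it must be strengthened when it is not.

\subsection{Background and definitions}
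Cubes have sides parallel to the axes. We write $\jp f_{Q,p}=(|Q|^{-1}\int_Q|f|^p)^{1/p}$ and $\inn fg=\int fg$. A family $\mathfrak S$ of cubes is $\gamma$-sparse if there are disjoint sets $E_Q\subset Q$, $Q\in\mathfrak S$, with $|E_Q|\ge\gamma|Q|$. Let
\[
\Lambda^*_{p_1,p_2}(f_1,f_2)=\sup_{\mathfrak S\ \gamma\text{-sparse}}\ \sum_{Q\in\mathfrak S}|Q|\jp{f_1}_{Q,p_1}\jp{f_2}_{Q,p_2},
\]
and let $\|T\|_{\Sp(p_1,p_2)}$ be the least $C$ such that $|\inn{Tf_1}{f_2}|\le C\Lambda^*_{p_1,p_2}(f_1,f_2)$ for $f_1,f_2\in C_c^\infty(\R^d)$. We fix $\gamma=5^{-d}/2$. One obtains equivalent norms by changing $\gamma$, or by using only families which lie in some dyadic lattice; see \cite{LN,BRSmem}.

We use $\widehat f(\xi)=\int f(x)e^{-i x\cdot\xi}dx$, and $\check h$ is the inverse transform. The norm of $h(D):L^p\to L^q$ is denoted by $\|h\|_{M^{p\to q}}$. Let $\Psi_0\in C_c^\infty(\{|x|<1/2\})$ equal $1$ for $|x|\le1/4$, and put $\Psi_\ell=\Psi_0(2^{-\ell}\cdot)-\Psi_0(2^{1-\ell}\cdot)$ for $\ell\ge1$. Let $\Delta_\ell h$ be the Fourier transform of $\check h\Psi_\ell$. For a space $\mathfrak X$ of multipliers and a weight $w$, set
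\[
\|h\|_{B^{\alpha,w}_1(\mathfrak X)}=\sum_{\ell\ge0}2^{\ell\alpha}w(\ell)\|\Delta_\ell h\|_{\mathfrak X};
\]
we omit $w$ if $w=1$. Fix a nonzero radial $\phi\in C_c^\infty(\{1/2<|\xi|<2\})$. Throughout, $m\in L^\infty$ and
\[
1<p<q<\infty,\qquad \beta=\frac1p-\frac1q.
\]

\subsection{The main results}
Consider the inequality
\begin{equation}\label{eq:clean}
\|m(D)\|_{\Sp(p,q')}\le C\sup_{t>0}\|\phi m(t\cdot)\|_{B_1^{d\beta}(M^{p\to q})}.
\end{equation}
By duality the pairs $(p,q)$ and $(q',p')$ pose the same problem. Building on the $L^p$ theory in \cite{See90}, Theorems 1.1--1.3 of \cite{BRS} establish the following.
\begin{itemize}
\item[(a)] For $q\le2$, \eqref{eq:clean} holds with $M^{p\to q}$ replaced by $M^{r\to q}$, for any $r\in(p,q]$.
\item[(b)] For $q=2$, \eqref{eq:clean} holds.
\item[(c)] For $p<2<q\le p'$, \eqref{eq:clean} holds after adding to the right-hand side the supremum of the $B_1^{d(1/q'-1/r)}(M^{r\to r})$ norms of $\phi m(t\cdot)$, for any $r\in(q',2]$.
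\end{itemize}
Our first theorem removes the additional hypothesis in (c), and shows that $r=p$ is not allowed in (a) when $q<2$.

\begin{thm}\label{thm:A}
Let $1<p<q<\infty$. Inequality \eqref{eq:clean} holds for all $m$ if and only if $p\le2\le q$.
\end{thm}

For $q<2$ one may try to repair \eqref{eq:clean} by asking for more smoothness, or by enlarging the domain space $L^p$. We treat both options at once. Call $v:\R\to[1,\infty)$ \emph{admissible} if it is nondecreasing, equals $1$ on $(-\infty,0]$, and satisfies
\begin{equation}\label{eq:adm}
v(s+s')\le C2^{\varepsilon s'}v(s)\qquad(s\in\R,\ s'\ge0)
\end{equation}
for some $0\le\varepsilon<d\beta$. Let $X_v\supset L^p$ be the Lorentz space with norm
\[
\|F\|_{X_v}=\Big(\int_0^\infty\Big[\frac{F^*(t)}{v(d^{-1}\log_2t)}\Big]^p dt\Big)^{1/p},
\]
where $F^*$ is the nonincreasing rearrangement. Let $\|h\|_{M^{X_v\to q}}$ be the least $C$ such that $\|h(D)F\|_q\le C\|F\|_{X_v}$ for bounded, compactly supported $F$. If $v=1$ this is the $M^{p\to q}$ norm.

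\begin{thm}\label{thm:B}
Let $1<p<q<2$ and $\frac1u=\frac1q-\frac12$, and let $v,w$ be admissible. The inequality
\begin{equation}\label{eq:B}
\|m(D)\|_{\Sp(p,q')}\le C\sup_{t>0}\|\phi m(t\cdot)\|_{B_1^{d\beta,w}(M^{X_v\to q})}
\end{equation}
holds for all $m$ if and only if
\begin{equation}\label{eq:Gamma}
\Gamma:=\sup_{N\in\mathbb N_0}\ \sum_{n=0}^{2^N}\big(v(n)\,w(N+n)\big)^{-u}<\infty .
\end{equation}
\end{thm}

Taking $v=1$ or $w=1$, and using duality, we get the following.

\begin{cor}\label{cor:log}
(i) Let $2\notin[p,q]$ and $w(s)=(1+s_+)^\sigma$, $\sigma\ge0$. Then \eqref{eq:clean} holds with $B_1^{d\beta,w}$ in place of $B_1^{d\beta}$ if and only if $\sigma>\max\{\frac1q-\frac12,\frac12-\frac1p\}$.

(ii) Let $q<2$ and let $v$ be admissible. Then \eqref{eq:clean} holds with $M^{X_v\to q}$ in place of $M^{p\to q}$ if and only if $\sum_{n\ge0}v(n)^{-u}<\infty$.
\end{cor}

\begin{remarks}
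(i) For $q<2$, Corollary \ref{cor:log} (ii) contains (a). Indeed, take $v(s)=(1+s_+)^\sigma$ with $\sigma>1/u$. Then $X_v\subset L^p+L^r$ for every $r>p$, and the Besov condition built on $M^{r\to q}$ implies the one built on $M^{p\to q}$ \cite[\S11.3]{BRS}.

(ii) The improvements are strict. The hypotheses in (a) and (c) force the functions $\phi m(t\cdot)$ to be uniformly H\"older continuous. Let $0\neq\chi\in C_c^\infty(\{|\xi|<2\})$. The multipliers $\sum_{k\ge5}k^{-\sigma}\chi(\xi-2^ke_1)$ do not have this property. By Young's inequality they satisfy the hypothesis of Theorem \ref{thm:A} for $\sigma=0$, and that of Corollary \ref{cor:log} (i) with the same $\sigma$.

(iii) Logarithmic conditions for $L^p$ boundedness go back to Carbery \cite{Car} and Seeger \cite{See88}. The finite range of summation in \eqref{eq:Gamma} matters, since for $v=1$ the condition is slightly weaker than $\sum w(n)^{-u}<\infty$.

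(iv) Our iteration is of the usual kind \cite{Ler}. The use of square functions at each step is taken from \cite{BRS}, and the argument in \S\ref{sec:easy} is close to the sparse bounds for vector-valued maximal functions of Culiuc, Di Plinio and Ou \cite{CDO}. For $q<2$ we replace the atomic decompositions of \cite{BRS} by a logarithmic variant of Jawerth's embedding \cite{Jaw}. Rearrangements were used to prove that embedding by Vyb\'iral \cite{Vyb}.
\end{remarks}

\subsection{Multiscale radial bump multipliers}
Let $d\ge2$, $\chi\in C_c^\infty(-\frac12,\frac12)$, $0<\delta<\frac12$, and
\[
h_\delta(\xi)=\chi(\delta^{-1}(1-|\xi|)),\qquad m_\delta(\xi)=\sum_{k\in\Z}a_kh_\delta(2^{-k}\xi).
\]
Write $\lambda(p)=d(\frac1p-\frac12)-\frac12$, $q(p)=\frac{d-1}{d+1}p'$ and $p_*=\frac{2(d+1)}{d+3}$. The question is for which $p_2$ one has, uniformly in $\delta$,
\begin{equation}\label{eq:rad}
\|m_\delta(D)\|_{\Sp(p,p_2)}\lesssim\delta^{-\lambda(p)}\sup_k|a_k|.
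\end{equation}
For $1<p<\frac{2d}{d+1}$ it is necessary that $p_2\ge q(p)'=\frac{(d-1)p}{d+1-2p}$; see \cite[\S5]{LMR} and \cite{BRS}. By \cite[Theorem 1.8]{BRS} this is sufficient for $p\le p_*$. For $p_*<p<\frac{2(d+2)}{d+4}$ that theorem requires $p_2>q(p)'$. We obtain the endpoint.

\begin{thm}\label{thm:rad}
Let $p_*<p<p_0<\frac{2d}{d+1}$ and $q_0=q(p_0)$. Suppose that, for $0<\delta<\frac12$,
\begin{equation}\label{eq:single}
\|h_\delta\|_{M^{p_0\to q_0}}\lesssim\delta^{-\lambda(q_0)}.
\end{equation}
Then \eqref{eq:rad} holds with $p_2=q(p)'$.
\end{thm}

Estimate \eqref{eq:single} is known for $p_*\le p_0<\frac{2(d+2)}{d+4}$; see \cite{Bak} and \cite[Proposition 2.4]{CKLS}, as recorded in \cite[\S9.3]{BRS}. Thus for $1<p<\frac{2(d+2)}{d+4}$ the bound \eqref{eq:rad} holds if and only if $p_2\ge q(p)'$. In the plane this is the full range $1<p<4/3$.

\subsection{Sharpness of the summation exponent}
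The sum over $\ell$ in \eqref{eq:clean} cannot be weakened, even for operators which are bounded on every Lebesgue space. Define $B_s^\alpha(\mathfrak X)$ by using the $\ell^s$ norm in place of the sum.

\begin{prop}\label{prop:sum}
Let $1<p<q<\infty$ and $1<s\le\infty$. There is no constant $C$ such that
\[
\|m(D)\|_{\Sp(p,q')}\le C\Big(\|\check m\|_1+\sup_{t>0}\|\phi m(t\cdot)\|_{B_s^{d\beta}(M^{p\to q})}\Big)
\]
for all $m\in C_c^\infty(\R^d\setminus\{0\})$.
\end{prop}

\subsection*{Structure of the paper}
In \S\ref{sec:scheme} we reduce the positive results to one local estimate. It is proved for $p<2<q$ in \S\ref{sec:easy}, and for $q\le2$ in \S\ref{sec:hard} by means of the embedding in \S\ref{sec:emb}. Theorem \ref{thm:rad} is proved in \S\ref{sec:rad}. The negative results are in \S\ref{sec:nec}.

\section{Structure of the iteration argument}\label{sec:scheme}
By duality we may assume $p<2$. In the setting of Theorem \ref{thm:A} we put $v=w=1$, and we always write $X=X_v$. A standard dyadic cube $Q$ has side length $2^{L(Q)}$. We let $\cM$ be the uncentered maximal operator over cubes, and $\cM_pf=(\cM|f|^p)^{1/p}$.

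\subsection{Reduction to model sums}\label{sec:model}
Let $\zeta\in C_c^\infty(\{|x|<1/4\})$ be nonnegative, radial and nonzero. Put $\widetilde\eta(\xi)=|\xi|^2\widehat\zeta(\xi)$ and $\eta=\widehat\zeta\,\widetilde\eta$, and define
\[
P_k=\eta(2^{-k}D),\qquad\widetilde P_k=\widetilde\eta(2^{-k}D).
\]
Then $\eta(0)=0$, $\eta>0$ for $0<|\xi|\le2$, and the kernel of $P_k$ is even and supported in $\{|x|\le2^{-k-1}\}$. Both families satisfy the Littlewood--Paley inequality $\|(\sum_k|P_kf|^2)^{1/2}\|_r\lesssim\|f\|_r$, $1<r<\infty$.

A \emph{model sum} is a finite sum
\[
T=\sum_{k\in\Z}\sum_{\ell\ge0}P_kT_{k,\ell}P_k,\qquad T_{k,\ell}=\mu_{k,\ell}(2^{-k}D),
\]
where $\check\mu_{k,\ell}$ is bounded and supported in $\{|x|\le2^\ell\}$. Set
\[
A_{k,\ell}=2^{\ell d\beta}w(\ell)\|\mu_{k,\ell}\|_{M^{X\to q}}.
\]
For $F(x)=e^{ix\cdot\xi}\one_{\{|x|\le2^{\ell+1}\}}$ we have $|\mu_{k,\ell}(D)F|=|\mu_{k,\ell}(\xi)|$ on $\{|x|\le2^\ell\}$. By \eqref{eq:adm}, $\|F\|_X\lesssim2^{\ell d/p}/v(\ell)$. Hence
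\begin{equation}\label{eq:Linf}
\|\mu_{k,\ell}\|_\infty\lesssim\frac{A_{k,\ell}}{v(\ell)w(\ell)}.
\end{equation}

\begin{thm}\label{thm:model}
Suppose either that $p<2\le q$ and $v=w=1$, or that $q<2$ and \eqref{eq:Gamma} holds. Then every model sum satisfies
$\|T\|_{\Sp(p,q')}\lesssim\sup_k\sum_\ell A_{k,\ell}$.
\end{thm}

\begin{proof}[Proof of sufficiency in Theorems \ref{thm:A} and \ref{thm:B}]
Since $\phi$ is radial,
\[
m(\xi)=c\int_1^2m^{(s)}(\xi/s)\frac{ds}s,\qquad m^{(s)}(\xi)=\sum_k|\phi(2^{-k}\xi)|^2m(s\xi).
\]
The sparse norm is dilation invariant, so it suffices to bound $m^{(s)}(D)$ uniformly in $s$. Let $\theta=\overline\phi/\eta^2\in C_c^\infty$ and $g_k=\phi m(2^ks\,\cdot)$, and define
\[
\mu_{k,\ell}=\sum_{\max\{i,j\}=\ell}\Delta_i\theta\cdot\Delta_jg_k.
\]
These multipliers have the required support. We have
\[
\|\Delta_i\theta\cdot\Delta_jg_k\|_{M^{X\to q}}\le\|\check\theta\Psi_i\|_1\|\Delta_jg_k\|_{M^{X\to q}},
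\]
and $\|\check\theta\Psi_i\|_1$ decays faster than any power of $2^{-i}$. Thus $\sum_\ell A_{k,\ell}\lesssim\|g_k\|_{B_1^{d\beta,w}(M^{X\to q})}$. By \eqref{eq:Linf} the finite partial sums of $\sum_{k,\ell}(\eta^2\mu_{k,\ell})(2^{-k}\xi)$ converge boundedly and almost everywhere to $m^{(s)}$. We apply Theorem \ref{thm:model} to them and pass to the limit by Plancherel's theorem.
\end{proof}

\subsection{The iteration}
Fix a model sum and $f_1,f_2\in C_c^\infty$. For a dyadic cube $B$ let
\[
I(B)=\sum_{k\ge-L(B)}\big\langle T_{k,k+L(B)}[\one_BP_kf_1],P_kf_2\big\rangle.
\]
Only finitely many $I(B)$ are nonzero, and $\inn{Tf_1}{f_2}=\sum_BI(B)$. The first entry in each pairing is supported in $3B$. Consequently $I(B)$ depends only on the restrictions of $f_1$ and $f_2$ to $5B$.

\begin{lem}\label{lem:iter}
Suppose that for every dyadic cube $S$ there is a family $\cQ=\cQ(S)$ of disjoint dyadic subcubes with $\sum_{Q\in\cQ}|Q|\le|S|/2$ and
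\begin{equation}\label{eq:local}
\Big|\sum_{B\in\cG}I(B)\Big|\le C|S|\jp{f_1}_{5S,p}\jp{f_2}_{5S,q'}.
\end{equation}
Here $\cG=\cG(S)$ consists of the dyadic cubes $B\subset S$ which are not contained in any $Q\in\cQ$. Then $|\inn{Tf_1}{f_2}|\le C\Lambda^*_{p,q'}(f_1,f_2)$.
\end{lem}
\begin{proof}
Tile $\R^d$ by dyadic cubes of a fixed size, at least as large as every $B$ with $I(B)\ne0$. Let $\mathfrak S$ be the smallest family which contains these cubes and contains $\cQ(S)$ whenever it contains $S$. Each $B$ with $I(B)\neq0$ lies in $\cG(S)$ for exactly one $S\in\mathfrak S$. The sets $S\setminus\bigcup\cQ(S)$ are disjoint and have measure at least $|S|/2$. So $\{5S:S\in\mathfrak S\}$ is $\gamma$-sparse, and we sum \eqref{eq:local} over $\mathfrak S$.
\end{proof}

\subsection{Stopping cubes}\label{sec:stop}
In proving \eqref{eq:local} we may replace $f_i$ by $f_i\one_{5S}$ and normalize so that
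\[
\jp{f_1}_{5S,p}=\jp{f_2}_{5S,q'}=1.
\]
The goal is then the bound $O(|S|)$. In each case we shall specify a set $\Omega\subset S$ with $|\Omega|\le|S|/4$. We let $\cQ$ be the family of maximal dyadic cubes $Q\subset S$ with $|Q\cap\Omega|>|Q|/2$. Then $S\notin\cQ$ and $\sum_{\cQ}|Q|\le|S|/2$. Almost every point of $\Omega$ lies in a cube of $\cQ$, and
\begin{equation}\label{eq:major}
|B\setminus\Omega|\ge|B|/2\qquad\text{for all }B\in\cG.
\end{equation}
In particular \eqref{eq:major} applies to the parent of each $Q\in\cQ$.

\section{The case $p<2<q$}\label{sec:easy}
Assume $\sum_\ell A_{k,\ell}\le1$ for all $k$, and let
\[
V_1=\Big(\sum_k(\cM_pP_kf_1)^2\Big)^{1/2},\qquad V_2=\Big(\sum_k(\cM_{q'}P_kf_2)^2\Big)^{1/2}.
\]
By the Fefferman--Stein theorem \cite{FS}, $\cM$ maps $L^1(\ell^s)$ to $L^{1,\infty}(\ell^s)$ for $s>1$. Applying this to $\{|P_kf_1|^p\}$ with $s=2/p$ gives
\[
|\{V_1>C_0\}|\lesssim C_0^{-p}\Big\|\Big(\sum_k|P_kf_1|^2\Big)^{1/2}\Big\|_p^p\lesssim C_0^{-p}|S|.
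\]
Since $q'<2$, the same argument applies to $V_2$. For a large constant $C_0$ we may therefore take $\Omega=\{x\in S:\max\{V_1,V_2\}>C_0\}$.

Let $B\in\cG$ and $\ell=k+L(B)\ge0$. By scaling, $\|T_{k,\ell}\|_{L^p\to L^q}=|B|^{-\beta}A_{k,\ell}$. Using \eqref{eq:major} we get
\begin{align*}
\big|\inn{T_{k,\ell}[\one_BP_kf_1]}{P_kf_2}\big|
&\lesssim A_{k,\ell}|B|\jp{P_kf_1}_{B,p}\jp{P_kf_2}_{3B,q'}\\
&\lesssim A_{k,\ell}\int_{B\setminus\Omega}\cM_pP_kf_1\cdot\cM_{q'}P_kf_2 .
\end{align*}
For fixed $k$ and $\ell$ the cubes $B$ are disjoint. We sum in $B$, then in $\ell$, and apply the Cauchy--Schwarz inequality in $k$. This yields
\[
\sum_{B\in\cG}|I(B)|\lesssim\int_{S\setminus\Omega}V_1V_2\lesssim|S|,
\]
which is \eqref{eq:local}. \qed

\section{A logarithmic embedding}\label{sec:emb}
For $p<2$, Littlewood--Paley theory controls only the $\ell^2$ norm of $\{\|P_kf\|_p\}$, whereas for $q<2$ we shall need an $\ell^q$ norm. The next lemma supplies a substitute. Define the rescaled norms
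\[
\|F\|_{(k)}=2^{-kd/p}\|F(2^{-k}\cdot)\|_X=\Big(\int_0^\infty\Big[\frac{F^*(t)}{v(k+d^{-1}\log_2t)}\Big]^pdt\Big)^{1/p}.
\]

\begin{lem}\label{lem:emb}
Suppose either that $q=2$ and $v=w=1$, or that $q<2$ and \eqref{eq:Gamma} holds. Let $Q$ be a dyadic cube with $\jp f_{3Q,p}\le1$, and write $n_k=k+L(Q)$. For $n_k\ge0$ there is a splitting $\one_QP_kf=F_k'+F_k''$ into functions supported in $Q$ and dominated by $|P_kf|$, such that
\begin{align}
\sum_{n_k\ge0}\Big|\frac{F_k'(x)}{v(n_k)w(n_k)}\Big|^2&\lesssim1\quad\text{a.e.},\label{eq:emb1}\\
\sum_{n_k\ge0}w(n_k)^{-q}\|F_k''\|_{(k)}^q&\lesssim|Q|^{q/p}.\label{eq:emb2}
\end{align}
\end{lem}

\begin{proof}
By scaling we may assume $|Q|=1$, so that $n_k=k$. We may also replace $f$ by $f\one_{3Q}$. Then $G=\one_Q(\sum_{k\ge0}|P_kf|^2)^{1/2}$ satisfies $\|G\|_p\lesssim1$. If $q=2$, take $F_k'=0$ and use Minkowski's inequality. From now on let $q<2$.

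We first record two consequences of \eqref{eq:Gamma}. With $D=\lceil du/p\rceil$,
\begin{equation}\label{eq:seq}
v(k)w(k)\gtrsim(1+k)^{1/u},\qquad\sup_{N\ge1}\sum_{n=0}^{2^{DN}}\big(v(n/2)w(N+n)\big)^{-u}<\infty.
\end{equation}
For the first, let $2^{N+1}\le k<2^{N+2}$. Every term of the $N$th sum in \eqref{eq:Gamma} is then at least $(v(k)w(k))^{-u}$. For the second, put $j=\lfloor n/2\rfloor$ and bound the summand by $(v(j)w(N+2j))^{-u}$. If $j\ge DN$ then $N+2j\ge DN+j$, and we use \eqref{eq:Gamma} with $DN$ in place of $N$. For $j<DN$ we use \eqref{eq:Gamma} itself, noting that $DN\le2^N$ for all but finitely many $N$.

By Ryff's theorem \cite[Ch.~2, Theorem 7.5]{BS} there is a measure preserving map $\sigma:Q\to(0,1)$ with $G=G^*\circ\sigma$ a.e. In particular $G\lesssim\sigma^{-1/p}$. Let $F_k'$ and $F_k''$ be the restrictions of $P_kf$ to the subsets of $Q$ where
\[
\sigma\ge(1+k)^{-p/u}\quad\text{and}\quad\sigma<(1+k)^{-p/u},
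\]
respectively. Where $F_k'\ne0$ we have $G\lesssim(1+k)^{1/u}\lesssim v(k)w(k)$. This gives \eqref{eq:emb1}.

To prove \eqref{eq:emb2}, choose measure preserving maps $\tau_k:Q\to(0,1)$ with $|F_k''|=(F_k'')^*\circ\tau_k$. Then
\[
\|F_k''\|_{(k)}^p=\int_Q|F_k''|^p\,v(k+d^{-1}\log_2\tau_k)^{-p}\,dx=J_k^1+J_k^2+J_k^3,
\]
where $J_k^i$ is the integral over $E_k^i$ and
\[
E_k^1=\{\sigma\le2^{-kd}\},\quad E_k^2=\{\sigma>\max\{2^{-kd},2^{kd}\tau_k^2\}\},\quad E_k^3=\{2^{-kd}<\sigma\le2^{kd}\tau_k^2\}.
\]

\emph{The first term.} Let $f^{**}(t)=t^{-1}\int_0^tf^*$. The kernel of $P_k$ is $O(2^{kd})$ and is supported in a set of measure at most $2^{-kd}$. Hence $\|P_kf\|_\infty\lesssim f^{**}(2^{-kd})$, and by Hardy's inequality
\[
\sum_kJ_k^1\lesssim\sum_k2^{-kd}f^{**}(2^{-kd})^p\lesssim\|f^{**}\|_p^p\lesssim1.
\]

\emph{The second term.} On $E_k^2$ we have $|F_k''|\le G^*(\sigma)\le G^*(\max\{2^{-kd},2^{kd}\tau_k^2\})$. Since $\tau_k$ preserves measure, the substitution $t=2^{kd}\tau^2$ gives
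\[
J_k^2\le2^{-kd}G^*(2^{-kd})^p+\frac12\int_{2^{-kd}}^\infty G^*(t)^p(2^{kd}t)^{-1/2}dt.
\]
Thus $\sum_kJ_k^2\lesssim\|G\|_p^p\lesssim1$. As $q>p$ and $w\ge1$, the first two terms satisfy \eqref{eq:emb2}.

\emph{The third term.} Define $N=N(x)\ge1$ by $2^{-Nd}<\sigma(x)\le2^{-(N-1)d}$. If $x\in E_k^3$ and $F_k''(x)\ne0$, then $N\le k\le2^{DN}$. Moreover
\[
2^{kd}\tau_k(x)\ge(2^{kd}\sigma(x))^{1/2}\ge2^{(k-N)d/2}.
\]
We apply Minkowski's inequality, then H\"older's inequality in $k$ with $\frac1q=\frac12+\frac1u$, and finally \eqref{eq:seq}:
\[
\Big(\sum_k\frac{(J_k^3)^{q/p}}{w(k)^q}\Big)^{1/q}
\le\Big\|\Big(\sum_{k=N}^{2^{DN}}\Big|\frac{P_kf}{v(\frac{k-N}2)w(k)}\Big|^q\Big)^{1/q}\Big\|_{L^p(Q)}
\lesssim\|G\|_p\lesssim1.\qedhere
\]
\end{proof}

\section{The case $q\le2$}\label{sec:hard}
We shall use the following localization lemma.

\begin{lem}\label{lem:block}
Let $\check\mu$ be supported in $\{|x|\le2^\ell\}$. Let the functions $F_Q$ be supported in disjoint dyadic cubes $Q$ with $L(Q)\le\ell-k$. Then
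\[
\Big\|\mu(2^{-k}D)\sum_QF_Q\Big\|_q\lesssim2^{\ell d\beta}\|\mu\|_{M^{X\to q}}\Big(\sum_Q|Q|^{-\beta q}\|F_Q\|_{(k)}^q\Big)^{1/q}.
\]
\end{lem}
\begin{proof}
By scaling let $k=0$. The functional $H\mapsto\int H^*\omega$ is subadditive when $\omega\ge0$ is nonincreasing. Apply this to $H=\sum|F_Q|^p$. For a dyadic cube $B$ with $L(B)=\ell$, H\"older's inequality then gives
\[
\Big\|\sum_{Q\subset B}F_Q\Big\|_X\le\Big(\sum_{Q\subset B}\|F_Q\|_X^p\Big)^{1/p}\le|B|^\beta\Big(\sum_{Q\subset B}|Q|^{-\beta q}\|F_Q\|_X^q\Big)^{1/q}.
\]
The functions $\mu(D)\sum_{Q\subset B}F_Q$ are supported in the cubes $3B$, which have bounded overlap. The assertion follows.
\end{proof}

\subsection{The decomposition}\label{sec:dec}
This subsection applies to any model sum. Let $V=(\sum_k(\cM\widetilde P_kf_1)^2)^{1/2}$. By \cite{FS} and the Littlewood--Paley inequality, $\|V\|_p^p\lesssim|S|$. So for large $C_0$ we may take
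\[
\Omega=\{x\in S:\cM_pf_1(x)+V(x)>C_0\}
\]
in \S\ref{sec:stop}. The parent of $Q\in\cQ$ lies in $3Q$ and contains a point outside $\Omega$. Therefore
\begin{equation}\label{eq:stop}
\jp{f_1}_{3Q,p}\lesssim1\qquad(Q\in\cQ).
\end{equation}
Let $\cQ_k=\{Q\in\cQ:k+L(Q)\ge0\}$ and define $F_k^0$ by
\[
\one_SP_kf_1=F_k^0+\sum_{Q\in\cQ_k}\one_QP_kf_1.
\]
We claim that
\begin{equation}\label{eq:good}
\sum_k|F_k^0|^2\lesssim\one_S\quad\text{a.e.}
\end{equation}
Since $P_k=\widehat\zeta(2^{-k}D)\widetilde P_k$, we have $|P_kf_1(x)|\lesssim\cM\widetilde P_kf_1(x')$ whenever $x$ and $x'$ lie in a common cube of side length $2^{-k}$. If $x\in Q\in\cQ$, only those $k$ with $-k>L(Q)$ contribute to \eqref{eq:good}, and we take $x'\notin\Omega$ in the parent of $Q$. Almost every other $x\in S$ lies outside $\Omega$, and we take $x'=x$. This proves the claim.

Let $G_j$ be the union of the cubes $B\in\cG$ with $L(B)=j$. A cube $Q\in\cQ$ is contained in $G_j$ if $L(Q)<j\le L(S)$, and is disjoint from $G_j$ otherwise. With
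\[
\cT_kF=\sum_{\ell\ge0}T_{k,\ell}[\one_{G_{\ell-k}}F]
\]
we have $\sum_{B\in\cG}I(B)=\sum_k\inn{\cT_kP_kf_1}{P_kf_2}$.

Since $q'\ge2$ and $f_2$ is supported in $5S$,
\[
\sum_k\|P_kf_2\|_2^2\lesssim\|f_2\|_2^2\lesssim|S|,\qquad\sum_k\|P_kf_2\|_{q'}^{q'}\lesssim\|f_2\|_{q'}^{q'}\lesssim|S|.
\]
Hence \eqref{eq:local} follows once we split $\cT_kP_kf_1=H_k'+H_k''$ with
\begin{equation}\label{eq:goal}
\sum_k\|H_k'\|_2^2\lesssim|S|,\qquad\sum_k\|H_k''\|_q^q\lesssim|S|.
\end{equation}

\subsection{Conclusion of the proof of Theorem \ref{thm:model}}
Assume $\sum_\ell A_{k,\ell}\le1$ for all $k$. By \eqref{eq:stop} we can use Lemma \ref{lem:emb} to write $\one_QP_kf_1=F_{k,Q}'+F_{k,Q}''$ for $Q\in\cQ_k$. Put $n_{k,Q}=k+L(Q)$ and
\[
H_k'=\cT_k\Big[F_k^0+\sum_{Q\in\cQ_k}F_{k,Q}'\Big],\qquad H_k''=\cT_k\Big[\sum_{Q\in\cQ_k}F_{k,Q}''\Big].
\]
A cube $Q$ contributes to the $\ell$th term of $\cT_k$ only if $\ell>n_{k,Q}$. By \eqref{eq:Linf} and the monotonicity of $v$ and $w$,
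\[
\|H_k'\|_2^2\lesssim\|F_k^0\|_2^2+\sum_{Q\in\cQ_k}\frac{\|F_{k,Q}'\|_2^2}{(v(n_{k,Q})w(n_{k,Q}))^2}.
\]
The first bound in \eqref{eq:goal} now follows from \eqref{eq:good} and \eqref{eq:emb1}.

Next apply Lemma \ref{lem:block} to each term of $H_k''$, use $w(\ell)\ge w(n_{k,Q})$, and sum in $\ell$. This gives
\[
\|H_k''\|_q^q\lesssim\sum_{Q\in\cQ_k}|Q|^{-\beta q}w(n_{k,Q})^{-q}\|F_{k,Q}''\|_{(k)}^q.
\]
By \eqref{eq:emb2}, the sum over $k$ is at most a constant times $\sum_Q|Q|^{q/p-\beta q}=\sum_Q|Q|\le|S|$. \qed

\section{Application to radial bump multipliers}\label{sec:rad}
We prove Theorem \ref{thm:rad}. Let $q=q(p)$, so that $p<q<2$, and let $U=h_\delta/\eta^2$. We exploit a gain for inputs which are spread over many small cubes. It is measured by the norms
\[
\|F\|_{W_n^{p,q}}=\Big(\sum_{L(Q)=n}|Q|\jp F_{Q,p}^q\Big)^{1/q}.
\]
The $L^2$ argument behind this gain is familiar from weak type and sparse bounds for Bochner--Riesz means \cite{Chr,BRSBR}.

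\begin{lem}\label{lem:gain}
Write $\varrho=2^\ell\delta$. Then $\|\Delta_\ell U\|_\infty\lesssim\min\{\varrho,\varrho^{-1}\}$. Moreover there is $\epsilon>0$ such that for $0\le n\le\ell$
\[
\delta^{\lambda(p)}\|\Delta_\ell U(D)F\|_q\lesssim\min\{\varrho,\varrho^{-1}\}^\epsilon\,2^{-\epsilon(\ell-n)}\|F\|_{W_n^{p,q}}.
\]
\end{lem}
\begin{proof}
Let $\omega_n(\xi)=(1+2^n\big||\xi|-1\big|)^{-d}$. For every $J$ and $0\le n\le\ell$,
\begin{equation}\label{eq:ptw}
|\Delta_\ell U|\lesssim_J\min\{\varrho,\varrho^{-J}\}\,\omega_n .
\end{equation}
It suffices to check this for $n=\ell$. For $\varrho\le1$ it holds because $U$ is bounded and supported in a shell of width $\delta$. For $\varrho>1$ all moments of $\widehat\Psi_\ell$ vanish, so Taylor's formula gives the bound $O(\varrho^{-J})$ for every $J$. If $||\xi|-1|\ge2\delta$, the decay of $\widehat\Psi_\ell$ also gives $O((2^\ell||\xi|-1|)^{-J})$. This proves \eqref{eq:ptw} and the first assertion.

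Let $\psi\ge0$ be a nonzero Schwartz function with $\check\psi$ supported in the unit ball. Then $\omega_n^2*2^{nd}\psi(2^n\cdot)$ is comparable to $\omega_n^2$, and its inverse Fourier transform is supported in $\{|x|\le2^n\}$. The functions $\widehat{F\one_Q}$ with $L(Q)=n$ are orthogonal with respect to this weight, unless the cubes are within distance $2^n$. Hence
\[
\int\omega_n^2|\widehat F|^2\lesssim\sum_{L(Q)=n}\int\omega_n^2|\widehat{F\one_Q}|^2\lesssim2^{-n}\sum_{L(Q)=n}\|F\one_Q\|_{p_*}^2.
\]
In the last step we used polar coordinates and the Stein--Tomas theorem \cite{Ste}, in the form
\[
\|\widehat F(r\,\cdot)\|_{L^2(S^{d-1})}\lesssim r^{-d/p_*'}\|F\|_{p_*}.
\]
The right-hand side of the previous estimate equals $2^{2n\lambda_*}\|F\|_{W_n^{p_*,2}}^2$, where $\lambda_*=\lambda(p_*)=\frac{d-1}{2(d+1)}>0$. With \eqref{eq:ptw} we get
\begin{equation}\label{eq:end1}
\delta^{\lambda_*}\|\Delta_\ell U(D)F\|_2\lesssim_J\min\{\varrho,\varrho^{-J}\}\varrho^{\lambda_*}2^{-(\ell-n)\lambda_*}\|F\|_{W_n^{p_*,2}}.
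\end{equation}

On the other hand, $U$ is the product of $h_\delta$ and a fixed $C_c^\infty$ function, and $\Delta_\ell$ is convolution with a function of bounded $L^1$ norm. So \eqref{eq:single} holds for $\Delta_\ell U$. Lemma \ref{lem:block}, with exponents $(p_0,q_0)$ and $X=L^{p_0}$, yields
\begin{equation}\label{eq:end2}
\delta^{\lambda(p_0)}\|\Delta_\ell U(D)F\|_{q_0}\lesssim\varrho^{d(1/p_0-1/q_0)}\|F\|_{W_n^{p_0,q_0}}.
\end{equation}
The point $(1/p,1/q)$ lies strictly between $(1/p_*,1/2)$ and $(1/p_0,1/q_0)$, and $\lambda$ is affine in $1/p$. The lemma follows from \eqref{eq:end1}, with $J$ large, and \eqref{eq:end2} by the Riesz--Thorin theorem for mixed norms \cite{BP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rad}]
Assume $|a_k|\le1$ and put $\mu_{k,\ell}=a_k\delta^{\lambda(p)}\Delta_\ell U$. Since $\lambda(p)>0$, Lemma \ref{lem:gain} gives $\sum_\ell\|\mu_{k,\ell}\|_\infty\lesssim1$. As in \S\ref{sec:model}, the operator $\delta^{\lambda(p)}m_\delta(D)$ is a limit of the corresponding model sums. It suffices to verify \eqref{eq:goal} for them. Let
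\[
H_k'=\cT_kF_k^0,\qquad H_k''=\cT_k\Big[\sum_{Q\in\cQ_k}\one_QP_kf_1\Big].
\]
The bound for $H_k'$ follows from \eqref{eq:good}. For the other term we have
\[
H_k''=\sum_{0\le n<\ell\le k+L(S)}T_{k,\ell}F_{k,n},\qquad F_{k,n}=\sum_{Q\in\cQ,\ L(Q)=n-k}\one_QP_kf_1.
\]
By \eqref{eq:stop}, $\jp{P_kf_1}_{Q,p}\lesssim1$ for $Q\in\cQ_k$. For fixed $n$, each $Q\in\cQ$ occurs for only one $k$. Therefore
\[
\sum_k\|F_{k,n}\|_{W_{n-k}^{p,q}}^q\lesssim\sum_{Q\in\cQ}|Q|\le|S|.
\]
By scaling, $T_{k,\ell}:W_{n-k}^{p,q}\to L^q$ has the same norm as $\mu_{k,\ell}(D):W_n^{p,q}\to L^q$. Lemma \ref{lem:gain} and Minkowski's inequality give
\[
\Big(\sum_k\|H_k''\|_q^q\Big)^{1/q}\lesssim|S|^{1/q}\sum_{\ell\ge0}\sum_{n<\ell}\min\{2^\ell\delta,(2^\ell\delta)^{-1}\}^\epsilon2^{-\epsilon(\ell-n)}\lesssim|S|^{1/q}.\qedhere
\]
\end{proof}

\section{Necessary conditions}\label{sec:nec}
A sparse family has only $O(1)$ cubes of side length about $2^j\rho$, $j\ge0$, which meet a given ball of radius $\rho$. Consequently, if $f_1,f_2$ are supported in such a ball, the cubes of side length at least $c\rho$ contribute at most
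\begin{equation}\label{eq:large}
C\rho^{-d\beta}\|f_1\|_p\|f_2\|_{q'}
\end{equation}
to a sparse form.

\subsection{Necessity in Theorems \ref{thm:A} and \ref{thm:B}}
Let $q<2$. We show that \eqref{eq:B} implies \eqref{eq:Gamma}. The choice $v=w=1$ and duality then give the negative part of Theorem \ref{thm:A}. The example is a lacunary sum of modulated bumps, in the tradition of \cite{LMcR}; compare also \cite[\S10.2]{BRS}.

We need a version of Young's inequality. If $s\ge0$, $\rho=2^s$ and $|K(x)|\le\rho^{-d}(1+|x-x_0|/\rho)^{-2d}$, then
\begin{equation}\label{eq:young}
\|K*F\|_q\lesssim\rho^{-d\beta}v(s)\|F\|_X.
\end{equation}
To see this, write $F=F_0+F_1$, where $F_0$ is the restriction of $F$ to a set of measure $\rho^d$ on which $|F|$ is largest. Then $\|F_0\|_p\le v(s)\|F\|_X$. Since $F^*(t)\le t^{-1/p}v(d^{-1}\log_2t)\|F\|_X$, condition \eqref{eq:adm} gives $\|F_1\|_q\lesssim\rho^{-d\beta}v(s)\|F\|_X$. Now apply Young's inequality to both parts.

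Let $N\ge3$ and $R=2^N$. In what follows $k$ ranges over $N+5\le k\le N+R$. Put
\[
\xi_k=2^ke_1,\qquad y_k=\Big(3+\frac{k-N}R\Big)e_1,\qquad c_k=\frac1{v(k-N)w(k)}.
\]
Let $\chi\in C_c^\infty(\{|\xi|<2\})$ equal $1$ on the unit ball. For signs $\epsilon_k$ define
\[
m(\xi)=R^{-d\beta}\sum_k\epsilon_kc_k\,\chi\Big(\frac{\xi-\xi_k}R\Big)e^{-iy_k\cdot\xi}.
\]
The summands have disjoint supports, so $\|m\|_\infty\lesssim1$.

\emph{The Besov norm.} Only $O(1)$ summands contribute to $\phi m(t\cdot)$, and for these $2^k\approx t$. Fix one, let $K$ be its kernel, and put $\rho=2^{k-N}$. The function $\phi(\xi)\chi((t\xi-\xi_k)/R)$ is a bump adapted to a ball of radius $O(1/\rho)$. Hence
\[
|K(x)|\lesssim c_kR^{-d\beta}\rho^{-d}(1+|x-ty_k|/\rho)^{-4d},\qquad|ty_k|\approx2^k.
\]
Let $A_\ell=2^{\ell d\beta}w(\ell)\|\widehat{K\Psi_\ell}\|_{M^{X\to q}}$, and let $C_1$ be a large constant. If $|\ell-k|\le C_1$, then \eqref{eq:young} with $s=k-N$ gives $A_\ell\lesssim1$. If $|\ell-k|>C_1$, then $|x-ty_k|\gtrsim\max\{2^\ell,2^k\}$ on the support of $\Psi_\ell$, and \eqref{eq:young} with $s=\ell$ gives
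\[
A_\ell\lesssim c_kv(\ell)w(\ell)\,(R2^{\ell-k})^d\,(R2^{(\ell-k)_+})^{-4d}\lesssim2^{-d|\ell-k|}.
\]
Here we used $c_kv(\ell)w(\ell)\lesssim R^d2^{2d(\ell-k)_+}$, which follows from \eqref{eq:adm}. Thus the right-hand side of \eqref{eq:B} is $O(1)$, uniformly in $N$ and in the signs.

\emph{The lower bound.} Let $\psi$ be a Schwartz function with $\widehat\psi$ supported in the unit ball and $|\psi(x)|\ge1$ for $|x|\le1/2$. Choose $b=(b_k)$ with $\|b\|_{\ell^2}=1$ and $\|bc\|_{\ell^q}=\|c\|_{\ell^u}$, and set
\[
f(x)=\psi(Rx)\sum_kb_ke^{i\xi_k\cdot x}.
\]
Averaging over the signs of the $b_k$ and using $p\le2$, we can arrange that $\|f\|_p\lesssim R^{-d/p}$. We have
\[
m(D)f(x)=R^{-d\beta}\sum_k\epsilon_kc_kb_k\,\psi(R(x-y_k))e^{i\xi_k\cdot(x-y_k)}.
\]
The mean of $|m(D)f(x)|^q$ over the signs $\epsilon_k$ dominates the $q$th power of the modulus of each summand. The balls $\{|x-y_k|<\frac1{2R}\}$ are disjoint subsets of $Z=\{2<|x|<5\}$. So for some choice of signs
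\[
\|m(D)f\|_{L^q(Z)}\gtrsim R^{-d\beta-d/q}\|bc\|_{\ell^q}=R^{-d/p}\|c\|_{\ell^u}.
\]

For an upper bound, note that a cube meeting both $Z$ and the support of $\Psi_0$ has side length $\gtrsim1$. By \eqref{eq:large} and duality,
\[
\|m(D)[\Psi_0f]\|_{L^q(Z)}\lesssim\|m(D)\|_{\Sp(p,q')}R^{-d/p}.
\]
Also $|f(x)|\le R^{1/2}|\psi(Rx)|$, so that
\[
\|m(D)[(1-\Psi_0)f]\|_{L^q(Z)}\lesssim\|(1-\Psi_0)f\|_2\lesssim R^{-d}.
\]
Altogether $\|c\|_{\ell^u}\lesssim1+\|m(D)\|_{\Sp(p,q')}$. If \eqref{eq:B} holds, the right-hand side is bounded independently of $N$, and \eqref{eq:Gamma} follows. \qed

\subsection{Proof of Proposition \ref{prop:sum}}
Choose $\kappa$ with $\widehat\kappa\in C_c^\infty(\{1/2<|\xi|<2\})$, and $\psi\in C_c^\infty(\{|x|<1\})$, such that $\inn{\kappa*\psi}{\psi}\ne0$. For large $R$ and $N$ let $Y=R\Z^d+\frac R2e_1$, and define $m=\widehat K$ by
\[
K=\sum_{y\in Y,\ |y|\le2^NR}c_y\,\kappa(\cdot-y),\qquad c_y=\frac1N\Big(\frac R{|y|}\Big)^d.
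\]
Then $\sum c_y\approx1$, and so $\|K\|_1\lesssim1$.

The function $\phi m(t\cdot)$ vanishes unless $1/4<t<4$. For such $t$ its kernel is $K_t=\sum c_y\kappa_t(\cdot-ty)$, with $\kappa_t$ in a bounded set of Schwartz functions. Since $1+|x|\lesssim|y|(1+|x-ty|)$,
\[
|K_t(x)|\lesssim N^{-1}R^d(1+|x|)^{-d}\sum_{y\in Y}(1+|x-ty|)^{-2d}.
\]
Let $1/r=1-\beta$. The $L^r$ norm of the last sum over $\{|x|\le2^\ell\}$ is $O((2^\ell/R)^{d/r})$. By Young's inequality,
\[
2^{\ell d\beta}\|\Delta_\ell[\phi m(t\cdot)]\|_{M^{p\to q}}\le2^{\ell d\beta}\|K_t\Psi_\ell\|_r\lesssim N^{-1}R^{d\beta}.
\]
For $2^\ell\ge2^{N+6}R$ the left-hand side is $O(2^{-\ell})$, by the decay of $\kappa_t$. The $B_s^{d\beta}(M^{p\to q})$ norm is therefore $O(1+R^{d\beta}N^{-1}(N+\log R)^{1/s})$. As $s>1$, this is $O(1)$ if $N$ is large in terms of $R$.

Now let
\[
f_1=\sum_{z\in R\Z^d,\ |z|\le\rho}\psi(\cdot-z),\qquad f_2=\sum_{z\in Y,\ |z|\le\rho}\psi(\cdot-z).
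\]
As $\rho\to\infty$, the quantity $(R/\rho)^d\inn{K*f_1}{f_2}$ tends to a dimensional constant times
\[
\Big(\sum_yc_y\Big)\sum_{z\in R\Z^d}\inn{\kappa*\psi}{\psi(\cdot-z)},
\]
whose modulus is $\gtrsim1$ for large $R$. A cube $Q$ meeting the supports of both $f_1$ and $f_2$ has side length $\gtrsim R$. Hence $\jp{f_1}_{Q,p}\jp{f_2}_{Q,q'}\lesssim R^{-d(1+\beta)}$. In a sparse family, the cubes of this kind with side length at most $\rho$ have total measure $O(\rho^d)$, and the larger ones are controlled by \eqref{eq:large}. Thus $\Lambda^*_{p,q'}(f_1,f_2)\lesssim\rho^dR^{-d(1+\beta)}$. We conclude that $\|m(D)\|_{\Sp(p,q')}\gtrsim R^{d\beta}$, and we let $R\to\infty$. \qed

\begin{thebibliography}{99}
\bibitem{Bak} J.-G. Bak, \emph{Sharp estimates for the Bochner--Riesz operator of negative order in $\R^2$}, Proc. Amer. Math. Soc. 125 (1997).
\bibitem{BRS} D. Beltran, J. Roos, A. Seeger, \emph{Endpoint sparse domination for classes of multiplier transformations}, Math. Z. 305 (2023); arXiv:2212.12437.
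\bibitem{BRSmem} D. Beltran, J. Roos, A. Seeger, \emph{Multi-scale sparse domination}, Mem. Amer. Math. Soc. 298 (2024); arXiv:2009.00227.
\bibitem{BRSBR} D. Beltran, J. Roos, A. Seeger, \emph{Bochner--Riesz means at the critical index: weighted and sparse bounds}, arXiv:2309.13487.
\bibitem{BP} A. Benedek, R. Panzone, \emph{The spaces $L^p$, with mixed norm}, Duke Math. J. 28 (1961).
\bibitem{BS} C. Bennett, R. Sharpley, \emph{Interpolation of operators}, Academic Press, 1988.
\bibitem{Car} A. Carbery, \emph{Variants of the Calder\'on--Zygmund theory for $L^p$-spaces}, Rev. Mat. Iberoamericana 2 (1986).
\bibitem{CKLS} Y. Cho, Y. Kim, S. Lee, Y. Shim, \emph{Sharp $L^p$--$L^q$ estimates for Bochner--Riesz operators of negative index in $\R^n$, $n\ge3$}, J. Funct. Anal. 218 (2005).
\bibitem{Chr} M. Christ, \emph{Weak type endpoint bounds for Bochner--Riesz multipliers}, Rev. Mat. Iberoamericana 3 (1987).
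\bibitem{CDO} A. Culiuc, F. Di Plinio, Y. Ou, \emph{A sparse estimate for multisublinear forms involving vector-valued maximal functions}, Bruno Pini Math. Anal. Semin. (2017).
\bibitem{FS} C. Fefferman, E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971).
\bibitem{Jaw} B. Jawerth, \emph{Some observations on Besov and Lizorkin--Triebel spaces}, Math. Scand. 40 (1977).
\bibitem{LMR} M. T. Lacey, D. Mena, M. C. Reguera, \emph{Sparse bounds for Bochner--Riesz multipliers}, J. Fourier Anal. Appl. 25 (2019).
\bibitem{Ler} A. K. Lerner, \emph{On pointwise estimates involving sparse operators}, New York J. Math. 22 (2016).
\bibitem{LN} A. K. Lerner, F. Nazarov, \emph{Intuitive dyadic calculus: the basics}, Expo. Math. 37 (2019).
\bibitem{LMcR} W. Littman, C. McCarthy, N. Rivi\`ere, \emph{$L^p$-multiplier theorems}, Studia Math. 30 (1968).
\bibitem{See88} A. Seeger, \emph{Some inequalities for singular convolution operators in $L^p$-spaces}, Trans. Amer. Math. Soc. 308 (1988).
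\bibitem{See90} A. Seeger, \emph{Remarks on singular convolution operators}, Studia Math. 97 (1990).
\bibitem{Ste} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton Univ. Press, 1993.
\bibitem{Vyb} J. Vyb\'iral, \emph{A new proof of the Jawerth--Franke embedding}, Rev. Mat. Complut. 21 (2008).
\end{thebibliography}
\end{document}
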